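# The Critical Mass of Complex Contagions in Small World Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

In a $k$-complex contagion, a node adopts a behavior once $k$ of the nodes it follows have adopted it. Earlier analyses on Kleinberg's small world model assume that the local ties carry the contagion by themselves, so that long ties affect only its speed. We drop this assumption and determine how many seeds a global cascade needs.

Let each of $n$ nodes on a two dimensional torus follow $m$ nodes drawn from a smooth distribution that decreases with distance. We find an explicit constant $\kappa(k,m)$ such that the smallest successful seed set has essentially the size of the ball that captures a fraction $\kappa$ of a node's ties. This holds even if the seeds are chosen after seeing the network.

For Kleinberg's distribution with exponent $\gamma$ and $m\ge 2k$, the critical mass is $\Theta(n)$ when $\gamma<2$, is $n^{\kappa+o(1)}$ when $\gamma=2$, and is constant when $\gamma$ is slightly above $2$. At $\gamma=2$ the cascade from a square of seeds takes polynomial time, and we compute the exponent. Slightly above $2$ it takes polylogarithmic time. When ties drawn from a large neighborhood are rewired at random, the critical mass jumps from constant to linear at rewiring probability $1-\kappa$. This is an exact form of the "weakness of long ties" of Centola and Macy.

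## 1 Introduction

A rumor can pass along a single acquaintance. A costly or risky behavior usually cannot, because people take it up only after several of their contacts have done so. Centola and Macy [3] called such behaviors *complex contagions*, and argued that the long ties which make the world small can stop them. In their simulations, global adoption collapses once too many local ties are moved to random distant nodes.

The usual formal model is the $k$-complex contagion, in which a node becomes infected one round after $k$ of its neighbors are. Two questions arise for any network. How many seeds are needed to infect a constant fraction of the nodes? How many rounds does this take? Rigorous work on small worlds has concentrated on the second question.

**Prior Work.** Kleinberg's model [16] joins nearby nodes of a grid by *strong ties*. It also gives each node $m$ *weak ties*, each reaching a node at distance $r$ with probability proportional to $r^{-\gamma}$. Ghasemiesfeh, Ebrahimi and Gao [11] showed that complex contagions take polylogarithmic time when $\gamma=2$ and polynomial time when $\gamma=0$. Ebrahimi, Gao, Ghasemiesfeh and Schoenebeck [5] located the fast range for every $k$. For ties sampled with replacement it is $2\le\gamma<2+2/k$, with the right endpoint left open. Later work allowed node-dependent exponents [9] and noisy adoption [6].

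In [5, 9, 11] the strong ties alone infect the whole network from $k$ adjacent seeds. A cascade is therefore guaranteed, and the collapse seen by Centola and Macy cannot occur.

### 1.1 Our Results

Call the least number of seeds that produces a global cascade the *critical mass*. For $2\le k\le m$, define
$$
\kappa(k,m)=\frac{2k}{m+1}\,\min_{0<x\le1}\frac{\Pr[\mathrm{Bin}(m+1,x)\ge k+1]}{\Pr[\mathrm{Bin}(m,x)\ge k]^2}. \tag{1}
$$
Then $\kappa<1$ exactly when $m\ge2k$. For example, $\kappa(2,4)\approx0.796$.

Our main result applies to every sufficiently smooth tie distribution that decreases with distance. Let $r(a)$ be the $a$-quantile of the length of a tie.

- A square of seeds of side $O(r(\kappa+\varepsilon))$ produces a global cascade (Theorem 5).
- No seed set with fewer than about $r(\kappa-\varepsilon)^2/\log n$ nodes does (Theorem 10).

For Kleinberg's distribution with $m\ge2k$ and no strong ties, we obtain the following (Theorem 12). The function $\tau$ is positive and is defined in Section 3.1.

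| Exponent | Critical mass | Number of rounds |
|---|---|---|
| $0\le\gamma<2$ | $\Theta(n)$ | |
| $\gamma=2$ | $n^{\kappa+o(1)}$ | $n^{\tau(a)/2+o(1)}$ from a square of about $n^a$ seeds |
| $2<\gamma<\gamma_0$ | $O(1)$ | $\log^{O(1)}n$ |

So the exponent $\gamma=2$, which is optimal for navigation and fast in [5, 11], is slow once the strong ties no longer do the work. Clustering is also not what makes a cascade possible: the networks with $\gamma=0$ and $\gamma=2$ are both locally trees, yet their critical masses differ by a power of $n$.

For random rewiring, the critical mass jumps from $O(1)$ to $\Theta(n)$ at probability $1-\kappa$, in the limit of large local neighborhoods (Theorem 13). All of these results also hold for undirected networks with Poisson degrees, with a different $\kappa$.

Finally, we restore Kleinberg's nearest neighbor grid (Theorem 14). For every $3\le k\le m$, the critical mass is linear when $\gamma<2$ and lies between two positive powers of $n$ when $\gamma=2$. The two powers agree when $k$ and $m-k$ are large. We do not know whether they agree for small $k$.

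The reason for the law is an accounting of influence. Of any two adopters, only the earlier can influence the later. So at most half of the influence that a set exerts on itself is available to pay for the thresholds of its members. A set that keeps less than a fraction $\kappa$ of its ties cannot pay. The upper bound shows that nothing else stands in the way. Once a ball can pay, minimizing an energy gives a density profile that sustains itself with room to spare, and this profile slides across the network. The energy comes from coordination games and coding theory, and Section 6 explains what we take from that work.

**Organization of This Paper.** Section 2 defines the models. Sections 3 and 4 prove the upper and lower bounds. Section 5 applies them to small world models, and Section 6 discusses related work. Routine estimates are in the appendix.

## 2 Preliminaries

The nodes form the torus $V=(\mathbb Z/L\mathbb Z)^2$, and $n=L^2$. We write $|x|$ for the Manhattan norm, $\|x\|$ for the maximum norm, and $B_R=\{x:\|x\|\le R\}$. "With high probability" (w.h.p.) refers to $n\to\infty$.

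A **tie distribution** is a probability distribution $J$ on $V\setminus\{0\}$ such that $J(x)$ is a nonincreasing function of $|x|$. Its quantiles and its roughness are
$$
r(a)=\min\Big\{r:\sum_{|x|\le r}J(x)\ge a\Big\},\qquad \omega(\ell)=\max_{\|y\|\le\ell}\sum_x|J(x+y)-J(x)|.
$$
We put $r(a)=L$ for $a>1$. Kleinberg's distribution is $J(x)=|x|^{-\gamma}/Z$.

We consider two networks, with $k\ge2$ fixed.

- In the **directed model**, each node $v$ follows $m\ge k$ nodes $v+x$, with the $x$ drawn independently from $J$. Put $\Psi(x)=\Pr[\mathrm{Bin}(m,x)\ge k]$.
- In the **undirected model**, each pair $v,w$ is joined by an independent Poisson number of ties with mean $dJ(v-w)$. Put $\Psi(x)=\Pr[\mathrm{Poi}(dx)\ge k]$.

We call $\Psi$ the **response function**. The general theorems need only that $\Psi$ is the distribution function of a positive variable with finite mean, and that $\Psi(x)=o(x)$ as $x\to0$. Define
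$$
H(u)=\inf\{x:\Psi(x)\ge u\},\qquad G(u)=\int_0^uH=\int_0^\infty(u-\Psi(x))^+dx,\qquad \kappa=\min_{0<u\le1}\frac{2G(u)}{u^2}.
$$
Note that $H(u)\le x$ if and only if $u\le\Psi(x)$. Since $H(u)/u\to\infty$ as $u\to0$, the minimum is attained and is positive. For the same reason $\eta_0=\inf\{u:G(u)<u^2/2\}$ is positive. We set $\eta_0=1$ if there is no such $u$.

In the directed model, substituting $u=\Psi(x)$ gives (1). If $m\ge2k$, then $\kappa\le 2G(1)=2k/(m+1)<1$. If $m=2k-1$, then $H(u)-u$ is nonnegative on $(0,\frac12]$ and odd about $\frac12$, so $\kappa=1$. For smaller $m$ the function $H$ is strictly larger on $(0,1)$, so $\kappa>1$. In the undirected model $\kappa=d_k/d$ for a constant $d_k$, with $d_2\approx3.588$.

**Definition 1.** A **$k$-complex contagion** starts from a seed set $S_0$. The set $S_{t+1}$ consists of $S_t$ and all nodes with at least $k$ ties into $S_t$, counted with multiplicity. Fix $0<\eta<\eta_0$. The cascade is **global** if $|S_t|\ge\eta n$ for some $t$. The **critical mass** $M$ is the least size of a seed set whose cascade is global.

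The *field* $F_t=J*1_{S_t}$ gives, at each node, the probability that a fresh tie would land in $S_t$.

**Lemma 1.** *Fix $S_0$, and let $(\theta_v)$ be independent with distribution function $\Psi$. In both models, $(S_t)$ has the same law as the process $S_{t+1}=S_t\cup\{v:\theta_v\le F_t(v)\}$.*

*Proof.* Fix a trajectory $S_0\subseteq\dots\subseteq S_T$. The contagion follows it exactly when two conditions hold. Each $v\in S_{t+1}\setminus S_t$ has at least $k$ ties into $S_t$ and fewer than $k$ into $S_{t-1}$, where $S_{-1}=\emptyset$. Each $v\notin S_T$ has fewer than $k$ ties into $S_{T-1}$.

The condition at $v$ concerns only ties from $v$ to nodes infected strictly earlier. So these conditions are independent, in the undirected model as well. Their probabilities are $\Psi(F_t(v))-\Psi(F_{t-1}(v))$ and $1-\Psi(F_{T-1}(v))$, as in the threshold process. ∎

To cover the grid later, we use a slightly weaker description. Let $h\ge0$ be a constant and $D=|B_h|$. For each fixed seed set, the contagion is coupled with thresholds $\theta_v$ that have distribution function $\Psi$. Each $\theta_v$ is a function of independent labels attached to the nodes of $v+B_h$. Upper bounds use only (U) below, and lower bounds use only (L).

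- **(U)** If $\theta_v\le F_t(v)-\omega(h)$, then $v\in S_{t+D}$.
- **(L)** If $v\in S_{t+1}$ and $v+B_h$ contains no seed, then $\theta_v\le F_t(v)+\omega(h)$.

By Lemma 1, both of our models satisfy (U) and (L) with $h=0$. Constants may depend on $\Psi$, $h$ and $\eta$ throughout.

Given $\delta>0$ and an integer $h\le\ell<L/2$, call $w+B_\ell$ the **window** at $w$. Let $Q$ be the uniform distribution on $B_\ell$. Then $\rho_t=Q*1_{S_t}$ is the infected fraction of each window, and $\sum_w\rho_t(w)=|S_t|$. A window is **good** if the empirical distribution function of its thresholds is everywhere within $\delta$ of $\Psi$. A node is **bad** if it lies in a window that is not good.

**Lemma 2.** *There are $c_1,c_2>0$, depending on $\delta$, such that the following holds for $\ell\ge1/c_1$. Each node is bad with probability at most $e^{-c_1\ell^2}$, and the set $X$ of bad nodes satisfies*
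$$\Pr[|X|\ge s]\le\exp\big(-c_2s+ne^{-c_1\ell^2/2}\big).$$

**Lemma 3.** *Suppose that $\omega(\ell)\le\delta$ and the window at $w$ is good. Then*
$$\rho_{t+D}(w)\ge\Psi\big(J*\rho_t(w)-3\delta\big)-\delta. \tag{2}$$
*If $w+B_{2\ell}$ contains no seed, then also*
$$\rho_{t+1}(w)\le\Psi\big(J*\rho_t(w)+3\delta\big)+\delta. \tag{3}$$

*Proof.* Throughout the window, $F_t$ is within $\delta$ of $F_t(w)$. It is therefore within $2\delta$ of its average over the window, which is $J*\rho_t(w)$. Now apply (U) or (L). ∎

**Lemma 4.** *Let $J$ be Kleinberg's distribution, fix $0<a<1$, and let $L$ be large.*

*(a) If $0\le\gamma<2$, then $r(a)=\Theta(L)$, and $\omega(\ell)=o(1)$ for fixed $\ell$.*

*(b) If $\gamma=2$, then $J(x)=\Theta(|x|^{-2}/\log L)$, the ties of length at most $L^a$ have mass $a+o(1)$, and $\omega(\ell)=O(\log(2\ell)/\log L)$. For fixed $0<\alpha<a$, shifting the restriction of $J$ to $L^\alpha<|x|\le L^a$ by a vector of length $O(L^\alpha)$ changes it by $o(1)$ in total variation.*

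*(c) If $2<\gamma\le3$, then $\log r(a)=O(1/(\gamma-2))$ and $\omega(\ell)=O((\gamma-2)\log(2\ell))$, with constants independent of $\gamma$.*

Lemmas 2 and 4 are proved in the appendix.

## 3 Upper Bounds

We first show that a square slightly larger than the $\kappa$-quantile is enough. We then bound the number of rounds for Kleinberg's distribution.

**Theorem 5.** *Let $0<\varepsilon\le1-\kappa$. There are $\delta,C>0$ such that the following holds for every $L$ and every tie distribution. Put $r=r(\kappa+\varepsilon)$, and suppose that $\omega(\ell)\le\delta$ for some $\ell$ with $\ell^2\ge C\log(2r)$. Then the seed set $B_{C(r+\ell)}$ produces a global cascade with probability at least $1-\varepsilon$.*

The theorem follows from two lemmas. The first builds a self-sustaining profile.

**Lemma 6.** *Let $\tilde H$ be positive, nondecreasing, left-continuous and integrable on $(0,1]$, and let $\lambda,\sigma>0$. Suppose that*
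$$P(u)=\int_0^u\tilde H+\sigma u-\frac{\lambda u^2}{2}$$
*has a negative minimum on $[0,1]$, and let $\bar u$ be its smallest minimizer. Then there is $\xi>0$ with the following property. Let $K\ge0$ be a symmetric kernel of total mass at most $\lambda+\xi$, and let $B$ be a nonempty set with $\langle1_B,K*1_B\rangle\ge(\lambda-\xi)|B|$. Then some $\phi:V\to[0,\bar u]$, supported in $B$, satisfies*
$$\max\phi\ge\bar u-\sigma/8,\qquad K*\phi(w)\ge\tilde H(\phi(w))+\sigma\quad\text{whenever }\phi(w)>0.$$

*Proof.* Among functions $V\to[0,\bar u]$ supported in $B$, let $\phi$ minimize the energy
$$\mathcal E(\phi)=\sum_{w}\Big(\int_0^{\phi(w)}\tilde H+\sigma\phi(w)\Big)-\tfrac12\langle\phi,K*\phi\rangle.$$
Where $\phi(w)>0$, the left derivative of $\mathcal E$ in $\phi(w)$ is at most $0$. This is the second inequality.

Since $\langle\phi,K*\phi\rangle\le(\lambda+\xi)\sum_w\phi(w)^2$, we have
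$$\sum_{w\in B}P(\phi(w))-\tfrac\xi2|B|\le\mathcal E(\phi)\le\mathcal E(\bar u1_B)\le\big(P(\bar u)+\tfrac\xi2\big)|B|.$$
So $P(\phi(w))\le P(\bar u)+\xi$ for some $w\in B$. As $\bar u$ is the smallest minimizer, this forces $\phi(w)\ge\bar u-\sigma/8$ when $\xi$ is small. ∎

The second lemma is the usual Peierls argument, and is proved in the appendix. Consider a square torus of *tiles*, each open or closed. A *cluster* is a set of closed tiles that is connected when diagonal steps are allowed. A tile is **exposed** if, for every $j\ge1$, no cluster of $j$ tiles comes within distance $10j$ of it.

**Lemma 7.** *Suppose that each tile is closed with probability at most $q$, and that tiles at mutual distance more than $10$ are independent. There is $q_1$, tending to $0$ with $q$, such that a given tile lies in a cluster of $j$ tiles with probability at most $q_1^j$, and is exposed with probability at least $1-q_1$.*

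*Any two exposed tiles are joined by a path of open tiles. If they are at distance $i$ and no cluster has more than $j\ge 1$ tiles, the path can be taken to have length $O(ij)$.*

*Proof of Theorem 5.* Take $\tilde H=H$ and $\lambda=\kappa+\varepsilon$. Choose $\sigma<\eta_0-\eta$ so small that $\min P<0$, and put $\delta=\sigma/8$. Since $P(\bar u)<0$ and $\lambda\le1$, we have $\bar u\ge\eta_0$.

Let $K$ be the restriction of $J$ to $|x|\le r$, scaled down to mass $\lambda$. Put $R=\lceil1/\xi\rceil r+\ell$. We take $C$ large enough that the seed set contains $B_{R+\ell}$, and we may assume that it is not all of $V$. A shift by $x$ moves at most a fraction $|x|/(2R+1)$ of $B_R$ outside $B_R$. So Lemma 6 applies to $B_R$. It gives a profile $\phi$ with $J*\phi\ge H(\phi)+\sigma$ on its support.

Say that a position $x$ is **occupied** at time $t$ if $\rho_t\ge\phi(\cdot-x)-\sigma/4$ everywhere. The origin is occupied at time $0$.

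Suppose that $x$ is occupied at time $t$, that $\|x'-x\|\le1$, and that $x'+B_R$ has no bad node. Whenever $\phi(w-x')>0$,
$$J*\rho_t(w)\ge J*\phi(w-x')-\delta-\sigma/4\ge H(\phi(w-x'))+3\delta.$$
By (2), $\rho_{t+D}(w)\ge\phi(w-x')-\delta$. So $x'$ is occupied at time $t+D$.

Cut the torus into rectangular tiles with sides between $R$ and $2R$. Call a tile open if no node within maximum-norm distance $R$ of it is bad. This depends only on labels within distance $4R$ of the tile. By Lemma 2, a tile is closed with probability at most $(4R+1)^2e^{-c_1\ell^2}$, which is as small as we wish when $C$ is large.

Occupation spreads along paths of open tiles. By Lemma 7 and Markov's inequality, for any fixed $\zeta>0$ we can choose $C$ so that, with probability at least $1-\varepsilon$, the tile of the origin is exposed and the exposed tiles cover $(1-\zeta)n$ nodes. All those positions become occupied.

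If $\phi$ attains its maximum at $x^*$, then each occupied $x$ has $\rho_t(x+x^*)\ge\eta_0-\sigma/2$. Eventually $|S_t|\ge(1-\zeta)(\eta_0-\sigma/2)n$, which exceeds $\eta n$ for small $\zeta$. ∎

### 3.1 When $\gamma=2$

Suppose that the front advances by more than $L^b$ in a bounded number of rounds. The ties shorter than $L^b$ then cannot carry the infection forward, but they still amplify it in place. This leads to a modified response. For $0\le b\le1$, define
$$H_b(u)=\sup_{0<s\le u}\big(H(s)-bs\big),\qquad G_b(u)=\int_0^uH_b,\qquad\kappa_b=\min_{0<u\le1}\frac{2G_b(u)}{u^2}.$$
The function $H_b$ is positive, nondecreasing and left-continuous, and $H_b(u)/u\to\infty$ as $u\to0$. Hence $\kappa_b>0$, and $\kappa_0=\kappa$.

As $b$ grows, $H_b(u)$ does not increase and $H_b(u)+bu$ does not decrease. So $\kappa_b$ is nonincreasing, $b+\kappa_b$ is nondecreasing, and both are continuous. For $\kappa<a<1$, the equation
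$$b+\kappa_b=a$$
has a root in $(0,a)$. The root is unique for all but countably many $a$, and we then put $\tau(a)=a-b$.

**Theorem 8.** *Let $\gamma=2$ and $0<b<a<1$, with $b+\kappa_b<a$. Then w.h.p. the seed set $B_{L^a}$ produces a global cascade in $O(L^{a-b})$ rounds.*

*Proof.* Choose $\lambda$ with $\kappa_b<\lambda<a-b$, and put $\varepsilon=a-b-\lambda$. Take $\tilde H=H_b$ in Lemma 6, with $\sigma<\eta_0-\eta$ so small that $\min P<0$. Then $G(\bar u)\le G_b(\bar u)+b\bar u^2/2<\bar u^2/2$, so $\bar u\ge\eta_0$.

Put $\delta=\sigma/16$ and $\ell=\lceil\log L\rceil$. By Lemmas 2 and 4, $\omega(\ell)=o(1)$ and w.h.p. there is no bad node. For fixed $\alpha\in[b,1-\lambda)$, let $K_\alpha$ be the restriction of $J$ to $L^\alpha<|x|\le L^{\alpha+\lambda}$.

*Amplification.* We claim that, for a constant $D'$ and every $u\in(0,1]$,
$$K_\alpha*\rho_t(w)\ge H_b(u)+\sigma/2\quad\Longrightarrow\quad\rho_{t+D'}(w)\ge u-\delta. \tag{4}$$
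Let $I=\lceil8/\sigma\rceil$. By Lemma 4(b), the hypothesis holds up to $o(1)$ at all nodes within distance $IL^b$ of $w$, and at all later times.

Suppose that $\rho\ge y\ge0$ within distance $jL^b$ of $w$, where $1\le j\le I$. Put $s=\min(u,y+\sigma/4)$. Adding the ties of length at most $L^b$ gives, within distance $(j-1)L^b$ of $w$,
$$J*\rho\ge by+H_b(u)+\sigma/2-o(1)\ge H(s)+\sigma/4-o(1).$$
By (2), $\rho\ge s-\delta$ there $D$ rounds later. Starting from $y=0$, each step gains at least $\sigma/8$ until it reaches $u-\delta$. This proves (4) with $D'=ID$.

*Sliding.* The kernel $K_\alpha$ has mass $\lambda+o(1)$, and $\sum_x|x|K_\alpha(x)=o(L^{\alpha+\lambda})$. So Lemma 6 gives a profile $\phi_\alpha$ supported in $B_{L^{\alpha+\lambda}}$. Define occupied positions as before, using $\phi_\alpha$.

If $x$ is occupied at time $t$ and $\|x'-x\|\le L^\alpha$, then whenever $\phi_\alpha(w-x')>0$,
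$$K_\alpha*\rho_t(w)\ge K_\alpha*\phi_\alpha(w-x')-\sigma/4-o(1)\ge H_b(\phi_\alpha(w-x'))+\sigma/2.$$
By (4), $\rho_{t+D'}\ge\phi_\alpha(\cdot-x')-\delta$. In particular $x'$ is occupied, and at the peak of the shifted profile $\rho\ge\bar u-\sigma/4$.

Now suppose that $\rho\ge\bar u-\sigma/4$ on $B_{L^{\alpha+\lambda}}$. Then the origin is occupied, because $\phi_\alpha\le\bar u$. After $O(L^{\lambda+\varepsilon})=O(L^{a-b})$ more rounds, the same bound holds on $B_{L^{\alpha+\lambda+\varepsilon}}$.

The seed set provides the bound for $\alpha=b$. We apply this step for $\alpha=b,b+\varepsilon,\dots$, and after a bounded number of stages $\rho\ge\bar u-\sigma/4>\eta$ everywhere. ∎

### 3.2 When $\gamma>2$

Here the critical ball has constant size, so long ties can start new copies of it by chance. This lets us run the recursion of [5] without any strong ties.

**Theorem 9.** *Consider either model with $\kappa<1$, and let $\varepsilon>0$. There is $\gamma_0>2$ such that, for $2<\gamma<\gamma_0$ and large $n$, a square of constant size produces a global cascade in $\log^{O(1)}n$ rounds with probability at least $1-\varepsilon$.*

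*Proof.* We may assume that $\varepsilon<1-\kappa$. By Lemma 4(c), Theorem 5 applies with $\varepsilon/2$ and $\ell=\lceil1/(\gamma-2)\rceil$ when $\gamma_0$ is close to $2$. We also require $\gamma_0\le2+2/k$. Keep the notation of that proof, where $R$ is now bounded.

Only (2) is needed. So in this proof we call a window good if its empirical distribution function is at least $\Psi-\delta$. Lowering thresholds then keeps good windows good.

Choose a constant $x_0>0$ with $\Psi(x_0)\le\delta$ and $x_0\le J(x)$ for $0<\|x\|\le2R$. Call a node $z$ *primed* if all thresholds in $z+B_{2R}$ are at most $x_0$. If a primed node is infected, it is an occupied position one round later. Goodness and priming are both determined by the variables $\max(\theta_v,x_0)$.

Group the tiles into *districts* with $\Theta(\log^2n)$ tiles on each side. By Lemma 7, w.h.p. no cluster has more than $\log n$ tiles. For a given tile, consider the event that a fixed node in it is primed and that no cluster of $j\le\log n$ tiles comes within distance $10j$. By Harris's inequality, this event has probability bounded below by a constant. Each district contains $\Omega(\log^2n)$ tiles for which these events are independent.

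So w.h.p. every district has a primed node in an exposed tile. Choose one in each district and call it the *spark*. Condition on all the variables $\max(\theta_v,x_0)$. The thresholds of the sparks are still independent, and each is at most $x\le x_0$ with probability at least $\Psi(x)=\Omega(x^k)$.

A district is *active* if its spark is an occupied position. In that case some node within distance $O(R)$ of the spark is infected. Let $T(s)$ be the longest time, over all squares of $s\times s$ districts, between the first and the last activation in the square. Lemma 7 gives $T(s)=O(s\log^3n)$.

Choose $\beta<1$ with $2\beta(k+1)>k\gamma$, and put $s'=\lceil s^\beta\rceil$. An active $s'\times s'$ subsquare creates a field of at least
$$f=c\,s'^2(s\log^2n)^{-\gamma}$$
at every uninfected node of the $s\times s$ square, for a constant $c>0$. For a large constant $A$ and $s\ge\log^An$, we have $s'^2f^k\ge\log^2n$. By a union bound, w.h.p. for all such $s$, every $s'\times s'$ square has a spark with threshold at most $f$. Hence
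$$T(s)\le2T(s')+2\qquad\text{for }s\ge\log^An.$$
The recursion has depth $O(\log\log n)$, so all districts become active within $\log^{O(1)}n$ rounds of the first one.

If the tile of the origin is exposed, the first activation takes $O(\log^3n)$ rounds. After the last activation, $O(\log^3n)$ further rounds occupy all exposed tiles. We finish as in Theorem 5. ∎

### 3.3 The Size of the Cascade

In the directed model with $m\ge2k$, the three theorems hold for every $\eta<1$. Each proof ends with $\rho\ge u$ outside a set of $\zeta n$ nodes, where $u$ is as close to $\eta_0$ as we wish. We may take $\delta$ small and then $\zeta$ small, with at most $\zeta n$ bad nodes.

By Markov's inequality, $J*\rho\ge u-\delta$ outside a set of $\zeta n/\delta$ nodes. So (2) replaces $u$ by $\Psi(u-4\delta)-\delta$, and $\zeta$ by $2\zeta/\delta$. The function $\Psi$ is convex and then concave, with a single interior fixed point, and that point lies below $\eta_0$. A bounded number of such steps therefore reaches any level below $1$.

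## 4 Lower Bounds

The first lower bound applies to all seed sets at once. Its proof adds up the thresholds of the adopters and compares the total with the influence available to them.

**Theorem 10.** *Let $0<\varepsilon<\kappa$. There are $\delta,c,C>0$ such that the following holds for every $L$ and every tie distribution. Put $N=r(\kappa-\varepsilon)^2$, and suppose that $\omega(\ell)\le\delta$ for some $\ell<L/2$ with $\ell^2\ge C\log(en/N)$. Then, with probability at least $1-e^{-cN}$,*
$$M\ge\frac{cN}{\log(en/N)}.$$

The second matches Theorem 8. Its proof uses the same accounting to build a barrier that moves a distance $L^b$ per round.

**Theorem 11.** *Let $\gamma=2$ and $0<b<a<1$, with $b+\kappa_b>a$. Then w.h.p. the seed set $B_{L^a}$ infects fewer than $\eta n$ nodes in the first $L^{a-b}$ rounds.*

### 4.1 Proof of Theorem 10

Choose $x_1>0$ so small that $g=\varepsilon x_1/(4\kappa)$ satisfies $g<\eta/3$ and $\Psi(x_1)\le g/2$. Choose $\delta$ with $(4+\kappa)\delta\le g/2$. We may assume that $gN\ge1$, since otherwise the claim is trivial for small $c$.

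Fix a seed set $S_0$ and its coupling. Let $X$ be the set of bad nodes, and put $A_0=X\cup(S_0+B_h)$. We first prove that

> if $|A_0|<g^2N$, then the cascade is not global.

Let $E=\{v\notin X:\theta_v\le x_1\}$ be the set of easily infected nodes. Every window that meets $E$ is good, so $Q*1_E\le\Psi(x_1)+\delta\le g$ everywhere. In particular $|E|\le gn$.

List the infected nodes outside $A_0\cup E$ as $v_1,v_2,\dots$, in order of infection. If there are fewer than $gN$ of them, then at most $3gn<\eta n$ nodes are ever infected, and we are done. Otherwise put
$$s=\lceil gN\rceil\le2gN,\qquad A=\{v_1,\dots,v_s\},\qquad u=Q*1_A,\qquad\Sigma=\sum_{v\in A}\theta_v.$$

*The available influence.* The symmetric kernel $\tilde J=Q*J*Q$ satisfies $\sum_x|\tilde J(x)-J(x)|\le2\delta$ and $\tilde J*1_E\le\Psi(x_1)+\delta$. By (L),
$$\theta_{v_i}\le\Psi(x_1)+4\delta+\tilde J*1_{A_0}(v_i)+\sum_{j<i}\tilde J(v_i-v_j).$$
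Summing over $i$ counts each pair in $A$ only once. Therefore
$$\Sigma\le(\Psi(x_1)+4\delta)s+|A_0|+\tfrac12\langle u,J*u\rangle. \tag{5}$$

The ties shorter than $\sqrt N$ have total mass less than $\kappa-\varepsilon$. For $x\neq0$, at least $|x|^2/2$ nonzero points $y$ have $|y|\le|x|$, so monotonicity gives $J(x)\le2/|x|^2$. Hence
$$\langle u,J*u\rangle\le(\kappa-\varepsilon)\|u\|_2^2+2s^2/N. \tag{6}$$

*The cost.* If $u(w)>0$, the window at $w$ is good. The fraction of this window that lies in $A$ and has threshold above $x$ is then at least $u(w)-\Psi(x)-\delta$. Integrating over $x$ gives
$$Q*(\theta1_A)(w)\ge G\big((u(w)-\delta)^+\big)\ge\tfrac\kappa2u(w)^2-\kappa\delta u(w).$$
Summing over $w$, we obtain
$$\Sigma\ge\tfrac\kappa2\|u\|_2^2-\kappa\delta s. \tag{7}$$

Together, (5), (6) and (7) give
$$\frac\varepsilon\kappa\,\Sigma\le\big(\Psi(x_1)+(4+\kappa)\delta\big)s+|A_0|+\frac{s^2}{N}\le3gs+|A_0|.$$
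Every threshold in $A$ exceeds $x_1$, so the left side is at least $4gs$. Thus $|A_0|\ge gs\ge g^2N$, which proves the claim.

*All seed sets.* Put $s_0=cN/\log(en/N)$. If $|S_0|\le s_0$ and $c$ is small, then $|S_0+B_h|<g^2N/2$. A global cascade then requires $|X|\ge g^2N/2$. By Lemma 2, this has probability at most $\exp(-c_2g^2N/4)$ when $C$ is large.

The number of seed sets of size at most $s_0$ is at most
$$(en/s_0)^{s_0}\le\exp\big((c+2\sqrt c)N\big).$$
Each has its own coupling, but the probability bound concerns an event of the network. A union bound with $c$ small completes the proof. ∎

### 4.2 Proof of Theorem 11

Put $\lambda=a-b<\kappa_b$, and choose $\zeta>0$ with $(1-\zeta)\kappa_b>\lambda$. Choose $\delta<\eta/4$ so small that $\Psi(11\delta)\le\delta$ and $\zeta H_b(\delta)\ge14\delta$. Take $\ell=\lceil\log L\rceil$, so that $\omega(\ell)=o(1)$ and w.h.p. there is no bad node.

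Restrict $J$ to $L^b<|x|\le L^a$ and project it onto the first coordinate. This gives a symmetric kernel $\mu$ on $\mathbb Z$, with mass $\lambda+o(1)$ and range at most $L^a$.

*The barrier.* Let $\phi_0(y)=1$ for $y\le0$ and $\phi_0(y)=2\delta$ for $y>0$. Define
$$\phi_{i+1}=\max\Big\{\phi_i,\ \min\big\{1,\ \Psi(b\phi_i+\mu*\phi_i+9\delta)+\delta\big\}\Big\}.$$
Each $\phi_i$ is nonincreasing in $y$. The excess $\psi_i=(\phi_i-2\delta)1_{y>0}$ has finite support, because $\Psi(11\delta)\le\delta$. The $\phi_i$ increase to a nonincreasing limit $\phi$, which satisfies
$$\phi\ge\min\big\{1,\ \Psi(b\phi+\mu*\phi+8\delta)+\delta\big\}. \tag{8}$$
We show that the excess stays small.

Let $y>0$ and $\phi_i(y)<s\le\phi_{i+1}(y)$. The definition of $\phi_{i+1}$ gives
$$H(s-\delta)-b(s-\delta)\le\mu*\phi_i(y)+10\delta.$$
The right side is nondecreasing in $i$, so this holds for all $2\delta<s\le\phi_{i+1}(y)$. Since $H$ is nondecreasing, including the arguments in $(0,\delta]$ raises the supremum of the left side by at most $\delta$. Hence
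$$H_b(s-\delta)\le\mu*\phi_i(y)+11\delta.$$

Write $s=t+2\delta$ and $g(y)=\sum_{z\ge y}\mu(z)$. We have $\mu*\phi_i(y)\le2\delta+g(y)+\mu*\psi_i(y)$. Also $H_b(t+\delta)\ge(1-\zeta)H_b(t)+14\delta$. Therefore
$$(1-\zeta)H_b(t)+\delta\le g(y)+\mu*\psi_i(y)\qquad\text{for }0<t\le\psi_{i+1}(y).$$

Integrate this over $\psi_i(y)<t\le\psi_{i+1}(y)$, and sum over $y>0$ and $i<I$. By symmetry of $\mu$,
$$2\langle\psi_{i+1}-\psi_i,\mu*\psi_i\rangle\le\langle\psi_{i+1},\mu*\psi_{i+1}\rangle-\langle\psi_i,\mu*\psi_i\rangle.$$
Since $\sum_{y>0}g(y)\le L^a$, we get
$$(1-\zeta)\sum_yG_b(\psi_I(y))+\delta\sum_y\psi_I(y)\le L^a+\tfrac12\langle\psi_I,\mu*\psi_I\rangle.$$
For large $L$ the last term is at most the first, because $G_b(t)\ge\kappa_bt^2/2$. So $\sum_y\psi_I(y)\le L^a/\delta$ for every $I$. By monotonicity,
$$\phi(y)\le3\delta\qquad\text{for }y\ge Y:=L^a/\delta^2. \tag{9}$$

*Moving the barrier.* Put $y_t=2\lceil L^a\rceil+t\lceil L^b\rceil$, which is at most $Y$ for $t\le L^{a-b}$. For these $t$ we prove by induction that
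$$\rho_t(w)\le\phi(\|w\|-y_t)\qquad\text{for all }w. \tag{10}$$
This holds for $t=0$. Assume it for $t$. By (9), $\rho_t\le3\delta$ outside $B_{2Y}$. So the ties longer than $L^a$ contribute at most
$$3\delta+|B_{2Y}|\max_{|x|>L^a}J(x)=3\delta+O(1/\log L)$$
to $J*\rho_t$.

Let $y=\|w\|-y_{t+1}$. If $y\le0$ there is nothing to prove. Otherwise $w+B_{2\ell}$ contains no seed, and (3) applies.

If $\|w\|>L/4$, then $J*\rho_t(w)\le4\delta$, so $\rho_{t+1}(w)\le2\delta\le\phi(y)$.

If $\|w\|\le L/4$, assume by symmetry that $\|w\|=w_1$. Then $\|w-x\|\ge w_1-x_1$ for $|x|\le L^a$. The ties of length at most $L^b$ contribute at most $(b+o(1))\phi(y)$, and those of intermediate length contribute at most $\mu*\phi(y)$. Thus
$$J*\rho_t(w)\le b\phi(y)+\mu*\phi(y)+4\delta.$$
Now (3) and (8) give $\rho_{t+1}(w)\le\phi(y)$, which proves (10).

Finally, (9) and (10) give $|S_t|\le3\delta n+|B_{2Y}|<\eta n$. ∎

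## 5 Small World Models

### 5.1 Kleinberg's Distribution

**Theorem 12.** *Consider either model with Kleinberg's distribution.*

*(a) If $0\le\gamma<2$, then w.h.p. $M=\Theta(n)$.*

*(b) If $\gamma=2$, then w.h.p. $M=n^{\min(\kappa,1)+o(1)}$. For $\kappa<a<1$, the cascade from $B_{L^a}$ w.h.p. needs at least $L^{\kappa_1-o(1)}$ rounds to become global. When $\tau(a)$ is defined, it w.h.p. takes $L^{\tau(a)+o(1)}$ rounds.*

*(c) Let $\gamma>2$ be sufficiently close to $2$. If $\kappa<1$, then with probability at least $0.99$ a constant number of seeds produces a global cascade in polylogarithmic time. If $\kappa>1$, then w.h.p. $M=\Theta(n)$.*

*Proof.* Always $M\le n$. For (a), Lemma 4(a) gives $N=\Theta(n)$ in Theorem 10, and a large constant $\ell$ suffices.

For (b), Lemma 4(b) gives $r(a)=L^{a+o(1)}$ for $0<a<1$. Apply Theorems 5 and 10 with $\ell=\lceil\log L\rceil$ and arbitrarily small $\varepsilon$. For the number of rounds, apply Theorems 8 and 11 with $b$ just below and just above the roots of $b+\kappa_b=a$. Every root satisfies $a-b=\kappa_b\ge\kappa_1$.

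The first half of (c) is Theorem 9. For the second half, take $\kappa-\varepsilon>1$ in Theorem 10. Then $N=n$, and Lemma 4(c) verifies the hypothesis for a large constant $\ell$. ∎

### 5.2 Random Rewiring

In the spirit of Watts and Strogatz [24], let each tie go to a uniformly random node within distance $R_0$ with probability $1-p$, and to a uniformly random other node of the torus with probability $p$.

**Theorem 13.** *Consider either model with $\kappa<1$, and fix $p\ne1-\kappa$. For every sufficiently large constant $R_0$, the following holds as $n\to\infty$. If $p<1-\kappa$, a square of $O(R_0^2)$ seeds produces a global cascade with probability at least $0.99$. If $p>1-\kappa$, then w.h.p. $M=\Theta(n)$.*

*Proof.* Here $\omega(\ell)=O(\ell/R_0+1/n)$. If $p<1-\kappa$, then $r(\kappa+\varepsilon)\le R_0$ for small $\varepsilon$. Theorem 5 applies with $\ell=\lceil\sqrt{R_0}\,\rceil$.

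If $p>1-\kappa$, then for small $\varepsilon$ and large $n$ we have $r(\kappa-\varepsilon)\ge c'L$, with $c'>0$ independent of $R_0$. Theorem 10 applies with a large constant $\ell$. ∎

### 5.3 Restoring the Grid

Now let every node of the directed model also follow its four grid neighbors, as in Kleinberg's original model. For $k\ge3$ these ties cannot spread the contagion by themselves.

**Theorem 14.** *Let $3\le k\le m$, and let $\eta$ be sufficiently small. In the model with the grid, w.h.p. $M=\Theta(n)$ if $0\le\gamma<2$. There are constants $0<\kappa^-\le\kappa^+\le\kappa(k,m)$ such that, if $\gamma=2$, then w.h.p.*
$$n^{\min(\kappa^-,1)-o(1)}\le M\le n^{\min(\kappa^+,1)+o(1)}.$$
*If $k\ge25$ and $m\ge k+20$, then $\kappa^-=\kappa^+$.*

*Proof.* Give each node $m$ independent uniform labels in $[0,1]$. By the argument of Lemma 1, we may replace the number of weak ties from $v$ into $S_t$ by the number of labels of $v$ that are at most $F_t(v)$.

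Fix $h\ge1$. The *level $x$ process* on the box $v+B_h$ starts with no infected node in the box. It spreads along grid ties, and each node counts its labels that are at most $x$ as additional infected neighbors. Let $\theta_v^+$ be the least level at which $v$ is infected when all nodes outside the box are healthy. Let $\theta_v^-$ be the least such level when they are all infected. Both are at most $1$.

Within the box, the field differs from $F_t(v)$ by at most $\omega(h)$, and the level $x$ process ends within $|B_h|$ rounds. So $\theta^+$ satisfies (U) and $\theta^-$ satisfies (L). Let $\Psi_h^\pm$ be their distribution functions. Then $\Psi_h^+$ increases with $h$, $\Psi_h^-$ decreases with $h$, and
$$\Psi\le\Psi_h^+\le\Psi_h^-\le\Psi_1^-.$$

We check that $\Psi_1^-(x)=O(x^2)$. Suppose that $v+B_1$ has at most one label that is at most $x$. If $v$ does not own such a label, then $v$ lies in a $2\times2$ block with none. This block is never infected, since each of its nodes has only two neighbors outside it. If $v$ owns the label, the whole $3\times3$ box is never infected. So $v$ can be infected only if the box has two such labels.

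All the $\Psi_h^\pm$ are therefore response functions. Their constants $\kappa$ and $\eta_0$ are bounded below by those of $\Psi_1^-$, and we take $\eta$ below the latter $\eta_0$. Let $\kappa^\pm$ be the limits of the constants $\kappa$ of $\Psi_h^\pm$ as $h\to\infty$. The bounds on $M$ follow as in Theorem 12, by applying Theorem 5 to $\Psi_h^+$ and Theorem 10 to $\Psi_h^-$ for large fixed $h$.

For the last claim, call a node *undecided* at level $x$ if between $k-4$ and $k-1$ of its labels are at most $x$. The grid does not affect the fate of any other node. Stirling's formula gives
$$\Pr[\mathrm{Bin}(m,x)=j]\le\sqrt{\frac{m}{2\pi j(m-j)}}.$$
So a node is undecided with probability at most $4/\sqrt{21\pi}<1/2$. At such densities, site percolation on $\mathbb Z^2$ has only finite components [12].

The two level $x$ processes agree at $v$ unless the undecided component of $v$ reaches the boundary of the box. Hence $\Psi_h^-(x)-\Psi_h^+(x)\to0$ for every $x$, and the corresponding functions $G$ differ by $o(1)$ uniformly. The minimizers of $2G(u)/u^2$ stay bounded away from $0$, by comparison with $\Psi_1^-$. Thus $\kappa^-=\kappa^+$. ∎

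## 6 Related Work

**Coordination games.** Morris [18] proved that a behavior needing more than half of a node's neighbors cannot spread from a finite set, by tracking the boundary of the set of adopters. For a deterministic threshold $q$, our constant is $\kappa=2q$, so the condition $\kappa<1$ extends his bound.

The closest earlier work is by Pęski [20]. He considers random thresholds on networks where every single neighbor has small weight. On two dimensional lattices with large neighborhoods, he shows that contagion waves select the maximizer of $\int_0^u(y-H(y))\,dy$, using percolation to pass unfavorable regions. He also extends Morris's obstruction to random thresholds. The qualitative criterion $\kappa<1$ in that setting is thus his. What is new here is the size of the seed set in sparse networks with ties at many scales, the bound for seeds chosen after seeing the network, and the spreading times.

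**Equal-area rules.** The same integral governs threshold saturation in spatially coupled codes [17] and hash tables [23]. In particular, $d_k$ is the mean degree at the $k$-orientability threshold of random graphs [2]. Neuhauser [19] studied a related long-range limit for a particle system that needs two parents. Starting an invasion from a compactly supported subsolution is a classical method for bistable equations [1]. Lemma 1 adapts the random threshold representations of [14, 15, 21].

**Bootstrap percolation and seed sets.** Minimum contagious sets have been studied in expanders [4] and in Erdős–Rényi graphs [8]. Falgas-Ravry and Sarkar [7] determined when a local outbreak spreads in random geometric graphs with logarithmic degrees and a positive density of random seeds. Simulations have found a change of behavior at $\gamma=2$ for random seeds on Kleinberg's networks [10], and nucleation in spatial $k$-cores [25].

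## Appendix A: Proofs of Lemmas 2, 4 and 7

*Proof of Lemma 2.* Suppose that a family $(Y_v)$ can be split into $\chi$ classes of independent variables. As in [13], Hölder's inequality gives
$$\mathbb E\exp\Big(\sum_vY_v\Big)\le\prod_v\big(\mathbb E\,e^{\chi Y_v}\big)^{1/\chi}. \tag{11}$$

For the thresholds, greedy coloring gives $\chi\le|B_{2h}|$. By (11) and Hoeffding's lemma, the fraction of a window's thresholds in a given half-line differs from its mean by more than $\delta/2$ with probability at most $2\exp(-\delta^2|B_\ell|/(2\chi))$. A window is good if no such deviation occurs for the open and closed half-lines ending at the $O(1/\delta)$ points $H(j\delta/2)$. A union bound over these half-lines, and over the windows containing a node, proves the first claim.

Whether $v$ is bad depends only on the labels in $v+B_{3\ell}$. So for the indicators of bad nodes we may take $\chi=169\ell^2$. With $c_2=c_1/338$, inequality (11) gives $\mathbb E\,e^{c_2|X|}\le\exp(ne^{-c_1\ell^2/2})$. Markov's inequality proves the second claim. ∎

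*Proof of Lemma 4.* At most $4j$ nodes have $|x|=j$, with equality for $j<L/2$. So $Z=\Theta(L^{2-\gamma})$ for $\gamma<2$, and $Z\sim4\log L$ for $\gamma=2$. For $\gamma>2$ and large $L$ we have $Z\ge3/(\gamma-2)$, and the ties longer than $r$ have mass at most $\frac43r^{2-\gamma}$. The statements about lengths follow.

If $\|y\|\le\ell$ and $|x|>4\ell$, then $|J(x+y)-J(x)|=O(\ell|x|^{-\gamma-1}/Z)$. Therefore
$$\omega(\ell)=O\Big(Z^{-1}\sum_{j\le6\ell}j^{1-\gamma}+Z^{-1}\ell\sum_{4\ell<j\le L}j^{-\gamma}\Big),$$
which gives the three bounds on $\omega$.

For the restricted kernel in (b), the ties whose length is within a constant factor of either cutoff have mass $O(1/\log L)$. The same difference estimate shows that the remaining terms sum to $O(1/\log L)$. ∎

*Proof of Lemma 7.* For an absolute constant $C$, a given tile lies in at most $C^j$ connected sets of $j$ tiles. Each such set contains at least $j/441$ tiles at mutual distance more than $10$. So the tile lies in a cluster of $j$ tiles with probability at most $(Cq^{1/441})^j$. Summing over $j$, and over the $(20j+1)^2$ tiles within distance $10j$, bounds the probability that it is not exposed.

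If some tile is exposed, every cluster has fewer tiles than one twentieth of the side of the torus. We may then lift the configuration to the plane, where all clusters are finite and none surrounds an exposed tile.

The outer boundary of a maximal cluster consists of the tiles that touch it, possibly diagonally, and lie in the unbounded component of its complement. These tiles are open, and they are connected by nearest neighbor steps [22]. Take a shortest path between two exposed tiles, and reroute it along the outer boundary of each maximal cluster that it runs into. The path meets $O(i)$ such clusters, and each detour uses at most $8j$ tiles. ∎
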